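\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb,amsmath}

\newcommand{\sma}{\wedge}
\newcommand{\htp}{\simeq}
\newcommand{\bsma}{\stackrel{B}{\sma}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sh}{sh}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
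\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The B\"okstedt smash product computes every finite-index norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the B\"okstedt smash product is the derived
Hill--Hopkins--Ravenel norm for every finite-index subgroup of a compact
Lie group. For finite groups this includes symmetric spectra that are not
semistable, and the comparison respects genuine $E_\infty$ structures. The
only hypothesis on the input is that basepoints be nondegenerate, and it
cannot be dropped. We also characterize the indexing categories for which
the comparison holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A symmetric monoidal product can be formed over any finite set $T$, and the
symmetries of $T$ act on the result
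\[
(X_t)_{t\in T}\longmapsto \bigotimes_{t\in T}X_t.
\]
For spectra there are two ways to give this action a genuine equivariant
homotopy type. The older one is B\"okstedt's homotopy colimit over finite
sets and injections~\cite{Bok}, on which topological cyclic homology was
founded~\cite{BHM}. The newer one is the point-set smash product of
orthogonal spectra, which underlies the norm $N_H^G$ of Hill, Hopkins, and
Ravenel~\cite{HHR}. The first has good invariance properties, and the second
has good categorical ones.

Shipley~\cite{Shi} proved that the two agree when the action is ignored.
Angeltveit, Blumberg, Gerhardt, Hill, and Lawson~\cite{ABGHL} proved that
the $k$-fold B\"okstedt smash power of a cofibrant orthogonal spectrum $X$
is $C_k$-equivalent to $N_e^{C_k}X$. Dotto, Malkiewich, Patchkoria, Sagave,
and Woo~\cite{DMPSW} gave a comparison for flat orthogonal spectra that
respects the cyclic and cyclotomic structures of topological Hochschild
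homology. Dotto, Moi, Patchkoria, and Reeh~\cite{DMPR} treated the
$\bZ/2$-actions that occur in real topological Hochschild homology; see
also~\cite{AGH} for the dihedral setting. Fixed points of the B\"okstedt
construction are analyzed in~\cite[\S III.4]{NS} for cyclic groups and
in~\cite{BCD} for free actions, and the parallel analysis of point-set smash
powers is in~\cite{BDS,BM}. To our knowledge, no comparison has been
available for a general pair $H\subset G$, for groups of positive dimension,
or, equivariantly, for symmetric spectra that are not semistable. The purpose
of this paper is to supply it.

We need some notation to state the results. Let $G$ be a compact Lie group
and $T$ a finite $G$-set with stabilizers $G_t$. A \emph{$T$-family} $X$
consists of symmetric spectra $X_t$, or of orthogonal spectra $X_t$, with an
action of $G$ on $\bigvee_t X_t$ in which $g$ carries $X_t$ to $X_{gt}$. Its
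\emph{norm} is the orthogonal $G$-spectrum
\[
N^TX=\bigwedge_{t\in T}\bP X_t,
\]
where $\bP$ is prolongation to orthogonal spectra (the identity on orthogonal
spectra). A $G/H$-family is the same thing as an $H$-spectrum $X$, and then
$N^{G/H}X=N_H^G\bP X$.

Let $\I$ be the category of finite sets and injections, and let $\cL$ be the
topological category of finite-dimensional inner product spaces and linear
isometric embeddings; both are taken to be skeletal when used for indexing.
Let $\I_G$ and $\cL_G$ have as objects the objects of $\I$ and $\cL$ equipped
with a $G$-action. Their morphisms are \emph{all} injections or embeddings,
on which $G$ acts by conjugation. We identify $\I$ with the trivial $G$-sets
in $\I_G$.

\begin{definition}\label{def:B}
For $\C$ one of $\I^T$, $\I_G^T$, $\cL_G^T$, the \emph{B\"okstedt smash
product} of $X$ is the orthogonal $G$-spectrum
\[
(B_\C X)(W)=\hocolim_{(M_t)\in\C}\ \Omega^{M}\Big(\bigwedge_{t\in T}X_t(M_t)\sma S^W\Big),
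\qquad M=\bigoplus_{t\in T}M_t.
\]
We call $X$ \emph{well-pointed} if $X_t(M_t)^K$ is nondegenerately based for
every $M_t$ that occurs here and every closed subgroup $K\subset G_t$.
\end{definition}

Flat spectra are well-pointed, as are realizations of symmetric spectra of
simplicial sets. Our main result is the following.

\begin{theorem}\label{Main}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $G$ is finite, $X$ is a $T$-family of symmetric or orthogonal
spectra, and $\C=\I_G^T$.
\item[(b)] $G$ is a compact Lie group, $X$ is a $T$-family of orthogonal
spectra, and $\C=\cL_G^T$.
\item[(c)] $G$ is a compact Lie group, $X$ is a $T$-family of symmetric or
orthogonal spectra with each $G_t$ acting trivially on $X_t$, and $\C=\I^T$.
\end{enumerate}
Form cofibrant replacements $X_t^c\to X_t$ and stable equivalences
$G_t$-equivariantly in \textup{(a)} and \textup{(b)}, and non-equivariantly
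in \textup{(c)}. If $X$ is well-pointed, there is a natural zig-zag of
equivalences of genuine $G$-spectra
\[
B_\C X\htp N^TX^c,
\]
and $B_\C$ takes stable equivalences of well-pointed families to
equivalences. If $X$ is flat in \textup{(a)} or \textup{(b)}, then also
$B_\C X\htp N^TX$.
\end{theorem}

With $T=G/H$, parts (a) and (b) give B\"okstedt models of the derived norm
$N_H^G$. Part (c) concerns B\"okstedt's original construction. It says that
for every well-pointed symmetric spectrum $X$,
\[
X^{\bsma k}\htp(\bP X^c)^{\sma k}
\]
as genuine $\Sigma_k$-spectra, and after pullback along any homomorphism from
a compact Lie group to $\Sigma_k$. The theorem of~\cite{ABGHL} is the case of
(c) in which $G=T=C_k$ and $X$ is a cofibrant orthogonal spectrum. When $T$
is a point, (a) is an equivariant form of Shipley's detection
theorem~\cite{Shi}: a map of well-pointed $G$-symmetric spectra is a stable
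equivalence exactly when $B_\C$ turns it into an equivalence.

The result is sharp in two respects. Without well-pointedness it fails
already for the square of a suspension spectrum
(Appendix~\ref{sec:basepoints}). Moreover, the construction makes sense for a
large class of indexing categories, and Theorem~\ref{thm:comparison} gives a
necessary and sufficient condition on $\C$ for the comparison to hold on all
flat families.

That condition allows us to choose indexing categories that are strictly
functorial in $T$. This produces a B\"okstedt model $\Lambda_YA$ of the tensor
$A\otimes Y$ of a commutative ring spectrum with a simplicial $G$-set; for
symmetric $A$ the tensor is formed after prolongation.

\begin{theorem}\label{Mult}
Let $G$ be finite, and let $A$ be a commutative symmetric or orthogonal ring
spectrum with $G$-action whose unit is a flat cofibration. For every
degreewise finite simplicial $G$-set $Y$, there is a zig-zag of equivalences
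\[
\Lambda_YA\htp A\otimes Y
\]
of algebras over a genuine $E_\infty$ $G$-operad, natural in $A$ and $Y$.
\end{theorem}

This is an equivariant counterpart of Schlichtkrull's $E_\infty$ model of the
Loday construction~\cite[\S2]{Schl}. If $G=\bZ/2$ and $Y$ is the subdivided
circle with its reflection, then $A\otimes Y$ is the dihedral bar
construction. The introduction of~\cite{DMPR} asks whether the B\"okstedt
model of real topological Hochschild homology carries a genuine $E_\infty$
structure compatible with that of the dihedral bar construction.
Theorem~\ref{Mult} gives a positive answer after a change of indexing
categories; we do not put an operad action on their particular point-set
model. We also check that the comparison is compatible with restriction maps
(Proposition~\ref{prop:diagonal}). We do not construct continuous torus
actions on $\Lambda_YA$.

The zig-zag of Theorem~\ref{Main} is given at level $W$ by
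\begin{equation}\label{eq:main}
\xymatrix@R=1.7em{
\hocolim\limits_{\C}\Omega^M\big(\bigwedge_t X_t(M_t)\sma S^W\big)\\
\hocolim\limits_{\C}\Omega^M\big(\bigwedge_t X^c_t(M_t)\sma S^W\big)\ar[u]_-{q}\ar[d]^-{\theta}\\
\hocolim\limits_{\C}\Omega^M (N^TX^c)(M\oplus W)\\
(N^TX^c)(W)\ar[u]_-{\eta}
}
\end{equation}
The use of shifts comes from~\cite{Shi,DMPSW,DMPR}. In the last two papers
each factor is shifted, which requires knowing that shifts preserve flatness.
We shift the whole product, and we work on geometric fixed points, so that
neither that fact nor any connectivity estimate is needed. The proof has
three parts:
\begin{enumerate}
\item computing the geometric fixed points of these homotopy colimits, which
handles $q$ and $\eta$ (Section~\ref{sec:indexing}),
\item studying $\theta$ by induction over cells, one orbit of $T$ at a time
(Section~\ref{sec:comparison}), and
\item deducing homotopy invariance (Section~\ref{sec:invariance}).
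\end{enumerate}
Theorem~\ref{Mult} is proved in Section~\ref{sec:mult}.

\section{Background on equivariant diagram spectra and the norm}

Our references are~\cite{MMSS} for diagram spectra, \cite{MM,Schw} for
equivariant orthogonal spectra, and~\cite{Hau} for equivariant symmetric
spectra.

\subsection{Conventions}
Spaces are compactly generated weak Hausdorff, and subgroups are closed.
Homotopy colimits are bar constructions, and are based for diagrams of based
objects. Fixed points commute with wedges, smash products, geometric
realization, and sequential colimits of closed
inclusions~\cite[Proposition B.1]{Schw}.

Throughout, $\D$ is either $\I$ or $\cL$. We identify a finite set with the
inner product space it spans when convenient, and we write $\oplus$ and $0$
for the disjoint union and the empty set. A \emph{$K$-object} is an object of
$\D$ with an action of $K$. Let $\D_S(N,M)$ be the Thom space over $\D(N,M)$
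of the bundle of orthogonal complements. A \emph{$\D$-spectrum}, that is, a
symmetric or orthogonal spectrum, is a based continuous functor on $\D_S$.
We write $F_N=\D_S(N,-)$ and $\bS=F_0$. The functor $\bP$ is a strong
symmetric monoidal left adjoint and takes $F_N$ to $F_N$.

An orthogonal $K$-spectrum is an orthogonal spectrum with a $K$-action. It is
evaluated on $K$-representations using the diagonal action. An
\emph{equivalence} is a map inducing isomorphisms on the homotopy groups of
all subgroups, formed with a complete universe. Write
$\sh^VZ=Z(V\oplus-)$. For every orthogonal $K$-spectrum $Z$ and
representation $V$, the maps
\begin{equation}\label{eq:standard}
Z\to\Omega^V\sh^VZ,\quad Z\to\Omega^V(Z\sma S^V),\quad
(\Omega^VZ)\sma S^V\to Z,\quad F_V\sma S^V\to\bS
\end{equation}
are equivalences, and $-\sma S^V$ preserves and detects
equivalences~\cite[Proposition 3.1.25]{Schw}, \cite[III.3.6, III.4.5]{MM}.

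We use the following properties of sequential
prespectra~\cite[Theorem 7.4]{MMSS}, which need no hypothesis on basepoints.
Homotopy groups take wedges to sums, commute with sequential colimits of
$h$-cofibrations, and have long exact sequences for mapping cones. Smashing
with a based CW complex preserves $\pi_*$-isomorphisms. The unit and counit
of the adjunction between $\Sigma$ and $\Omega$ are $\pi_*$-isomorphisms.

\subsection{Geometric fixed points}
For each $K$, exhaust a complete $K$-universe by representations
$U_0\subset U_1\subset\cdots$ with $U_n^K=\bR^n$. For an orthogonal
$K$-spectrum $Z$, let $\phi^KZ$ be the prespectrum
\[
(\phi^KZ)_n=Z(U_n)^K.
\]
Its homotopy groups are the geometric fixed point homotopy groups of $Z$. A
map $f$ of orthogonal $G$-spectra is an equivalence if and only if $\phi^Kf$
is a $\pi_*$-isomorphism for every
$K\subset G$~\cite[Proposition 3.3.10]{Schw}. For a based $K$-space $Q$ we
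have $\phi^K(Z\sma Q)=\phi^KZ\sma Q^K$.

\subsection{Cell presentations}\label{sec:cells}
Let $\Y$ be a class of $\D$-spectra with $H$-action. A \emph{relative
$\Y$-cell complex} is a sequential composite of maps, each of which attaches
a wedge of spectra $Y\sma D^n_+$ along $Y\sma S^{n-1}_+$, with $Y\in\Y$. The
\emph{flat cells} are
\[
F_N\sma_\Gamma\big((H\times\Gamma)/L\big)_+,\qquad
N\in\D,\quad\Gamma=\Aut(N),\quad L\subset H\times\Gamma.
\]
Such a cell is \emph{projective} if $L\cap\Gamma=1$. It then has the form
$H_+\sma_{H'}F_N$ for a subgroup $H'\subset H$ and an action of $H'$ on $N$.
A \emph{flat cofibration} is a retract of a relative complex of flat cells.
A spectrum is \emph{flat} or \emph{cofibrant} if it is a retract of a complex
of flat or projective cells, respectively. The flat cells go back
to~\cite{BDS,Hau} in this setting.

Compact smooth $H$-manifolds admit equivariant CW structures~\cite{Ill}. It
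follows that restriction to a subgroup $K$ preserves flat cofibrations, and
that evaluation at a $K$-object takes them to cofibrations of $K$-spaces. The
functor $\bP$ preserves flat and cofibrant spectra.

The small object argument gives a natural map $X^c\to X$ with $X^c$ cofibrant,
such that $X^c(M)^K\to X(M)^K$ is a weak equivalence for every $K\subset H$
and every $K$-object $M$. A map $f$ is a \emph{stable equivalence} if
$\bP f^c$ is an equivalence. For orthogonal spectra these are just the
equivalences. For symmetric spectra and finite $H$, they are the stable
equivalences of~\cite{Hau} for a complete $H$-set universe, because $\bP$ is
a Quillen equivalence~\cite[\S7]{Hau}.

\subsection{Indexed smash products}\label{sec:norm}
Fix $K\subset G$ and a set $T_0$ of representatives for the $K$-orbits in
$T$. A $K$-equivariant $T$-family $X$ amounts to a $K_s$-spectrum $X_s$ for
each $s\in T_0$. We call these the \emph{variables} of $X$, and call $X$ flat
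or cofibrant if they all are. Similarly, a $K$-object of $\D^T$ amounts to a
$K_s$-object for each $s$. For a $K$-equivariant family of based spaces, the
diagonal is a homeomorphism
\begin{equation}\label{eq:diag}
\bigwedge_{s\in T_0}Q_s^{K_s}\cong\Big(\bigwedge_{t\in T}Q_t\Big)^K.
\end{equation}

Suppose that each variable has the form $X_s=F_{N_s}\sma_{\Gamma_s}A_s$, with
$\Gamma_s=\Aut(N_s)$ and $A_s$ a based $(K_s\times\Gamma_s)$-space. Extend
these data to families over $T$ by induction from $K_s$ to $K$, and put
\[
N=\bigoplus_{t\in T}N_t,\qquad \Gamma=\prod_{t\in T}\Gamma_t,\qquad
A=\bigwedge_{t\in T}A_t,\qquad \tilde K=\Gamma\rtimes K.
\]
For a $K$-object $M$ of $\D^T$ and a $K$-representation $V$, we have
\begin{equation}\label{eq:semifree}
\bigwedge_tX_t(M_t)=\Big(\bigwedge_t\D_S(N_t,M_t)\Big)\sma_\Gamma A,
\qquad (N^TX)(V)=\cL_S(N,V)\sma_\Gamma A.
\end{equation}
Both spaces have the form $Q\sma_\Gamma A$, where $Q$ is the Thom space of a
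smooth $\tilde K$-vector bundle over a closed manifold on which $\Gamma$ acts
freely.

The next lemma is a levelwise form of the distributivity argument
of~\cite[Appendix B]{HHR}.

\begin{lemma}\label{lem:linear}
With $M$ and $V$ as above, let $e$ be either of the functors
\[
e(X)=\Big(\bigwedge_tX_t(M_t)\Big)^K,\qquad e(X)=(N^TX)(V)^K.
\]
In each variable separately, $e$ preserves smash products with based spaces,
wedges, and double mapping cylinders. If the other variables are flat, it
takes flat cofibrations to retracts of relative cell complexes of spaces.
\end{lemma}

\begin{proof}
Smashing $X_s$ with a space $Q$ smashes the indexed product with
$Q^{\sma Ks}$, whose fixed point space is $Q$. If $X_s=\bigvee_{i\in I}Y_i$,
the indexed product splits as a wedge over the functions $Ks\to I$. The group
$K$ permutes the summands, and it preserves only those indexed by constant
functions. So $e$ preserves wedges. It also commutes with geometric
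realization, since smash products and fixed points do. The double mapping
cylinder of $Y'\leftarrow Y\to Y''$ is the realization of
$[n]\mapsto Y'\vee Y^{\vee n}\vee Y''$, so it is preserved as well.

Attaching $Y\sma D^n_+$ to $Y'$ is the same as forming the double mapping
cylinder of $Y'\leftarrow Y\sma S^{n-1}_+\to Y$. Thus $e$ turns a step in a
cell complex into the attachment of spaces $e(Y)\sma D^n_+$. It preserves the
colimit of a sequence of such steps, because smash products of
$h$-cofibrations are levelwise closed inclusions. Treating the variables in
turn, we see that the last claim follows if $e(X)$ is a CW complex whenever
all variables are flat cells. In that case~\eqref{eq:semifree} shows that
$e(X)$ is the Thom space of a vector bundle over a closed manifold.
\end{proof}

\section{Indexing categories}\label{sec:indexing}

In this section we set up the construction for a general indexing category
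and compute its geometric fixed points.

\begin{definition}
An \emph{indexing category} over $T$ is a small topological category $\C$
with a discrete set of objects and a continuous $G$-action, together with a
continuous functor $M\colon\C\to\D^T$ and natural isomorphisms
$g\colon M_t(c)\to M_{gt}(gc)$ that form a continuous action of $G$. We
require the morphism spaces to be closed manifolds, on which their
stabilizers act smoothly. We also require a $G$-fixed initial object $0$ with
$M(0)=0$.
\end{definition}

The categories of Definition~\ref{def:B} are examples. The group $G$ permutes
the factors and conjugates the morphisms, and $g\colon M_t(c)\to M_{gt}(gc)$
is the given action on $M_t$. We write $M$ also for $\bigoplus_tM_t(c)$. For
a $T$-family $X$ and an orthogonal $G$-spectrum $Z$, put
\[
B_\C X=\hocolim_{\C}\Omega^M\Sigma^\infty\bigwedge_tX_t(M_t),\qquad
R_\C Z=\hocolim_{\C}\Omega^M\sh^MZ.
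\]
A morphism $M\to M'$ acts on a loop by smashing it with the sphere of the
complement and applying the structure maps. The canonical maps
\[
\bigwedge_tX_t(M_t)\sma S^W\to(N^TX)(M)\sma S^W\to(N^TX)(M\oplus W)
\]
define $\theta\colon B_\C X\to R_\C N^TX$. The inclusion of the term at the
object $0$ defines $\eta\colon Z\to R_\C Z$. All of this also makes sense for
families that are equivariant only for a subgroup. We write $\C^K$ for the
category of $K$-fixed objects and morphisms.

\begin{lemma}\label{lem:hocolim}
For an equivariant $\C$-diagram $F$ of orthogonal spectra,
\[
\phi^K\hocolim_\C F\cong\hocolim_{\C^K}\phi^KF.
\]
Homotopy colimits over $\C^K$ preserve objectwise $\pi_*$-isomorphisms of
prespectra.
\end{lemma}

\begin{proof}
The $n$-simplices of the bar construction are
\[
\bigvee_{c_0,\dots,c_n}\big(\C(c_{n-1},c_n)\times\dots\times\C(c_0,c_1)\big)_+\sma F(c_0).
\]
The first claim follows because fixed points commute with wedges, smash
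products, and realization. The morphism spaces of $\C^K$ are manifolds. So
the skeletal filtration of a bar construction over $\C^K$ consists of
$h$-cofibrations, and its quotients are wedges of values of the diagram
smashed with CW complexes. This gives the second claim.
\end{proof}

\begin{proposition}\label{prop:geom}
The map $\eta\colon Z\to R_\C Z$ is always an equivalence. For every family
$X$, restriction of loops to fixed points is a $\pi_*$-isomorphism
\[
\phi^KB_\C X\longrightarrow
\hocolim_{\C^K}\Omega^{M^K}\Sigma^\infty\bigwedge_{s\in T_0}X_s(M_s)^{K_s}.
\]
\end{proposition}

\begin{proof}
The maps $Z\to\Omega^M\sh^MZ$ form a map out of the constant diagram.
By~\eqref{eq:standard} and Lemma~\ref{lem:hocolim}, they induce a
$\pi_*$-isomorphism $\phi^KZ\sma|\C^K|_+\to\phi^KR_\C Z$. The classifying
space $|\C^K|$ contracts to the initial object, which proves the first claim.

For any orthogonal $K$-spectrum $Z$, the restriction map
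$\phi^K\Omega^MZ\to\Omega^{M^K}\phi^KZ$ is adjoint to
\[
(\phi^K\Omega^MZ)\sma S^{M^K}=\phi^K\big((\Omega^MZ)\sma S^M\big)\to\phi^KZ.
\]
It is therefore a $\pi_*$-isomorphism by~\eqref{eq:standard}. Take
$Z=\Sigma^\infty\bigwedge_tX_t(M_t)$, and apply~\eqref{eq:diag} and
Lemma~\ref{lem:hocolim}.
\end{proof}

\begin{corollary}\label{cor:q}
In each case of Theorem~\ref{Main}, the map $q\colon B_\C X^c\to B_\C X$ is an
equivalence if $X$ is well-pointed.
\end{corollary}

\begin{proof}
The maps $X^c_s(M_s)^{K_s}\to X_s(M_s)^{K_s}$ are weak equivalences of
nondegenerately based spaces. Smash products preserve such maps, so the claim
follows from Proposition~\ref{prop:geom} and Lemma~\ref{lem:hocolim}.
\end{proof}

We now introduce the condition on $\C$ that will control $\theta$.

\begin{definition}
For a $K$-object $N$ of $\D^T$, consider the unbased homotopy colimit
\[
h_\C(K,N)=\hocolim_{c\in\C^K}\D^T(N,M(c))^K.
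\]
We call $\C$ \emph{complete} if $h_\C(K,N)$ has the integral homology of a
point for all $K\subset G$ and all $N$. We call $N$ \emph{untwisted} if each
$K_t$ acts trivially on $N_t$.
\end{definition}

\begin{lemma}\label{lem:absorb}
Let $\C_0$ be a full subcategory, containing $0$, of $\I_G$ or
\textup{(}if $\D=\cL$\textup{)} of $\cL_G$. Let $N$ be a $K$-object of $\D^T$.
Suppose that each $N_s$ has a $K_s$-equivariant morphism $j\colon N_s\to M_0$
in $\D$ to an object $M_0$ of $\C_0$, such that $M\oplus M_0$ is
$G$-isomorphic to an object of $\C_0$ for all $M\in\C_0$. Then
$h_{\C_0^T}(K,N)$ is contractible.
\end{lemma}

\begin{proof}
We have $(\C_0^T)^K\cong\prod_{s\in T_0}\C_0^{K_s}$, and the homotopy colimit
splits as a product accordingly. Its factor at $s$ is the classifying space
of the topological category of pairs $(M,i)$ with $M\in\C_0$ and
$i\in\D(N_s,M)^{K_s}$. Let $\sigma$ be the endofunctor that sends $(M,i)$ to
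$M\oplus M_0$, equipped with the composite of $i$ and the inclusion of $M$.
The inclusion is a natural transformation from the identity to $\sigma$. It
thus suffices to show that $\sigma$ is null-homotopic.

Suppose $\D=\I$. Consider the injection $M_0\to M\oplus M_0$ that sends
$j(n)$ to $i(n)\in M$ and is the identity on the rest of $M_0$. It defines a
natural transformation to $\sigma$ from the constant functor at $(M_0,j)$.

Suppose $\D=\cL$. The functors
\[
\sigma_\tau(M,i)=\big(M\oplus M_0,\ (\cos\tau\cdot i,\ \sin\tau\cdot j)\big),
\qquad 0\le\tau\le\pi/2,
\]
form a homotopy starting at $\sigma$. The inclusion of $M_0$ is a natural
transformation to $\sigma_{\pi/2}$ from the constant functor at $(M_0,j)$.
\end{proof}

\begin{corollary}\label{cor:complete}
The category $\I_G^T$ is complete if $G$ is finite, and $\cL_G^T$ is complete
for every $G$. The space $h_{\I^T}(K,N)$ is contractible if $N$ is untwisted.
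\end{corollary}

\begin{proof}
For finite $G$, a finite $K_s$-set embeds in the induced $G$-set, and a
$K_s$-representation embeds in a sum of regular representations of $G$. For
any $G$, a $K_s$-representation embeds in some $G$-representation. An object
with trivial action embeds in a trivial $G$-set or its span.
\end{proof}

\begin{remark}
Lemma~\ref{lem:absorb} also applies, with $\D=\cL$, to the category used
in~\cite{DMPR}. There $\C_0$ consists of the sets $\bn$ with the
order-reversing involution, and one takes $M_0$ of even cardinality.
Bökstedt's category $\I^T$ is complete exactly when $G$ acts freely on $T$:
if $K_s$ acts nontrivially on $N_s$, then $h_{\I^T}(K,N)$ is empty.
\end{remark}

\section{The comparison map}\label{sec:comparison}

This section is devoted to the following criterion.

\begin{theorem}\label{thm:comparison}
Let $\C$ be an indexing category over $T$.
\begin{enumerate}
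\item The category $\C$ is complete if and only if
$\theta\colon B_\C X\to R_\C N^TX$ is an equivalence of $K$-spectra for every
$K\subset G$ and every flat $K$-equivariant family $X$.
\item Suppose that $h_\C(K,N)$ has the homology of a point for all $K$ and all
untwisted $N$. Then $\theta$ is an equivalence for every family of cofibrant
non-equivariant spectra on which the stabilizers act trivially.
\end{enumerate}
\end{theorem}

Fix $K\subset G$. Call a $K$-equivariant family $X$ \emph{regular} if
$\phi^K\theta$ is a $\pi_*$-isomorphism for $X$. We first reduce the question
of regularity to cells.

\begin{lemma}\label{lem:induction}
For each $s\in T_0$, let $\Y_s$ be a class of $K_s$-spectra. Suppose that
every family with $X_s\in\Y_s$ for all $s$ is regular. Then so is every
family in which each $X_s$ is a retract of a $\Y_s$-cell complex.
\end{lemma}

\begin{proof}
It suffices to enlarge one class $\Y_s$ at a time, so fix all variables but
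$X_s$. The source and target of $\phi^K\theta$ are based continuous functors
of $X_s$, and $\phi^K\theta$ is a continuous natural transformation.

Call a based continuous functor $e$ to prespectra \emph{exact} if the
canonical maps $\bigvee e(Y_i)\to e(\bigvee Y_i)$ and $C(ef)\to e(Cf)$ are
$\pi_*$-isomorphisms for all wedges and all mapping cones. Exactness is
invariant under continuous natural $\pi_*$-isomorphisms. It is preserved by
$\Omega^m$, which is inverse to $\Sigma^m$ up to $\pi_*$-isomorphism, and by
homotopy colimits over $\C^K$. By Lemma~\ref{lem:linear}, the functors
$\Sigma^\infty(\bigwedge_tX_t(M_t))^K$ and $\phi^KN^TX$ are exact in $X_s$.
By Proposition~\ref{prop:geom}, so are $\phi^KB_\C X$ and $\phi^KR_\C N^TX$.

Consequently, the class of those $X_s$ that give a regular family is closed
under retracts, homotopy equivalences, and wedges. If it contains two of the
source, target, and cone of a map, then it contains the third. It therefore
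contains each stage $Y_n$ of a $\Y_s$-cell complex. The colimit of the $Y_n$
is homotopy equivalent to their telescope, which receives an $h$-cofibration
from $\bigvee Y_n$ with quotient $\bigvee\Sigma Y_n$. So the colimit lies in
the class too.
\end{proof}

\begin{lemma}\label{lem:free}
Let $N$ be a $K$-object of $\D^T$. The family $X_t=F_{N_t}$ is regular if and
only if $h_\C(K,N)$ has the homology of a point.
\end{lemma}

\begin{proof}
Put $X'_t=F_{N_t}\sma S^{N_t}$. The canonical maps
\[
B_\C X\sma S^N\to B_\C X',\qquad (R_\C N^TX)\sma S^N\to R_\C N^TX'
\]
commute with $\theta$. They are equivalences by~\eqref{eq:standard} and
Lemma~\ref{lem:hocolim}. So $X$ is regular if and only if $X'$ is.

Let $\lambda$ be the canonical map from $X'$ to the constant family $\bS$.
For the family $\bS$, the map $\theta$ is an isomorphism, because
$\Sigma^\infty S^M=\sh^M\bS$. The map $N^T\lambda$ is the equivalence
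$F_N\sma S^N\to\bS$, so $R_\C N^T\lambda$ is an equivalence. Hence $X'$ is
regular if and only if $\phi^KB_\C\lambda$ is a $\pi_*$-isomorphism.

Adding the image of an embedding to its complement gives a homeomorphism
\[
\bigwedge_tX'_t(M_t)\cong\D^T(N,M)_+\sma S^M,
\]
under which $\lambda$ is the projection to $S^M$. The adjunction units
\[
\Sigma^\infty\D^T(N,M)_+\to\Omega^M\Sigma^\infty\big(\D^T(N,M)_+\sma S^M\big),
\qquad \bS\to\Omega^M\Sigma^\infty S^M
\]
are natural in $M$, and are equivalences of $K$-spectra at the objects of
$\C^K$. By Lemma~\ref{lem:hocolim}, they identify $\phi^KB_\C\lambda$, up to
$\pi_*$-isomorphism, with the projection
\[
\Sigma^\infty h_\C(K,N)_+\to\Sigma^\infty|\C^K|_+\htp\bS.
\]
This is a $\pi_*$-isomorphism exactly when $h_\C(K,N)$ has the homology of a
point.
\end{proof}

\begin{lemma}\label{lem:flat}
If every cofibrant $K$-equivariant family is regular, then so is every flat
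one.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:induction}, we may assume that each variable is a flat cell
$F_{N_s}\sma_{\Gamma_s}A_s$. We use the notation of~\eqref{eq:semifree}. Let
$E_s$ be a universal $(K_s\times\Gamma_s)$-CW complex for the family of
subgroups that meet $\Gamma_s$ trivially, and put
\[
X'_s=F_{N_s}\sma_{\Gamma_s}(A_s\sma E_{s+}).
\]
The space $A_s\sma E_{s+}$ is built from $\Gamma_s$-free cells. So $X'$ is
cofibrant, and hence regular. On each of the spaces in~\eqref{eq:semifree},
the projection $X'\to X$ induces the map
\begin{equation}\label{eq:proj}
(Q\sma E_+)\sma_\Gamma A\to Q\sma_\Gamma A,\qquad E=\prod_{t\in T}E_t.
\end{equation}
We claim that this is a $K$-homotopy equivalence.

The space $Q$ is a finite based $\tilde K$-CW complex whose cells have
isotropy groups $L$ with $L\cap\Gamma=1$. Such a group $L$ maps injectively
to $K$. Therefore the image of the stabilizer $L_t$ in $K_t\times\Gamma_t$
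meets $\Gamma_t$ trivially, and $E_t$ is $L_t$-equivariantly contractible. As
an $L$-space, $E$ is a product of spaces coinduced from such $E_t$, one for
each $L$-orbit of $T$. So $E$ is $L$-equivariantly contractible, and
$\tilde K/L\times E\to\tilde K/L$ is a $\tilde K$-homotopy equivalence.
Induction over the cells of $Q$ shows that $Q\sma E_+\to Q$ is a
$\tilde K$-homotopy equivalence, which proves the claim.

By Proposition~\ref{prop:geom}, $X'\to X$ now induces $\pi_*$-isomorphisms on
the source and the target of $\phi^K\theta$. Hence $X$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The families in Lemma~\ref{lem:free} are flat, so completeness is necessary
in (1). For sufficiency, recall that restriction preserves flatness. It is
thus enough to show, for each $K$, that flat $K$-equivariant families are
regular. By Lemmas~\ref{lem:flat} and~\ref{lem:induction}, we may assume that
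each variable is a projective cell $(K_s)_+\sma_{H_s}F_{N_s}$.

If $H_s=K_s$ for all $s$, then Lemma~\ref{lem:free} applies. Otherwise some
$K_s/H_s$ has no $K_s$-fixed point. In the notation of~\eqref{eq:semifree},
the basepoint is then the only $K$-fixed point of $A/\Gamma$. Away from the
basepoint, $Q\sma_\Gamma A$ projects equivariantly to the complement of the
basepoint in $A/\Gamma$, so $(Q\sma_\Gamma A)^K$ is a point. By
Proposition~\ref{prop:geom}, both sides of $\phi^K\theta$ have trivial
homotopy groups. This proves (1).

In (2), the variables are retracts of complexes of cells $F_{N_s}$ with
trivial $K_s$-action, for every $K$. So Lemmas~\ref{lem:induction}
and~\ref{lem:free} apply directly.
\end{proof}

\section{Invariance}\label{sec:invariance}

It remains to see that both constructions preserve stable equivalences. The
homotopy invariance of the norm is well known for finite
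groups~\cite{HHR,BDS,Hau}; see also~\cite{BM}. Theorem~\ref{thm:comparison}
gives a short proof in the generality that we need.

\begin{proposition}\label{prop:invariance}
Let $f\colon X\to X'$ be a map of $T$-families of orthogonal spectra. Then
$N^Tf$ is an equivalence in each of the following cases.
\begin{enumerate}
\item The families are flat, and each $f_t$ is an equivalence of
$G_t$-spectra.
\item The families consist of cofibrant non-equivariant spectra with trivial
stabilizer actions, and each $f_t$ is a $\pi_*$-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0=V_0\subset V_1\subset\cdots$ exhaust a $G$-universe $U$, which we take
to be complete in (1) and trivial in (2). The poset $\C=\bN^T$ is an indexing
category with $M_t=V_{n_t}$, and
\[
h_\C(K,N)\htp\prod_{s\in T_0}\cL(N_s,U)^{K_s}.
\]
This is contractible whenever each $N_s$ embeds in
$U$~\cite[Proposition 1.1.21]{Schw}. By Theorem~\ref{thm:comparison} and
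Proposition~\ref{prop:geom}, it suffices to show that $B_\C f$ is an
equivalence.

Since $\C^K=\bN^{T_0}$ is directed, Proposition~\ref{prop:geom} gives
\[
\pi_*\phi^KB_\C X\cong\colim_{(n_s)}\ \pi_*\Big(\Omega^{M^K}\Sigma^\infty
\bigwedge_{s\in T_0}X_s(V_{n_s})^{K_s}\Big).
\]
We may change one variable $X_s$ at a time. Fix $n_r$ for $r\ne s$, and put
\[
A=\bigwedge_{r\ne s}X_r(V_{n_r})^{K_r},\qquad m=\sum_{r\ne s}\dim V_{n_r}^{K_r}.
\]
The colimit over $n_s$ is naturally isomorphic to
$\pi_{*+m}(\phi^{K_s}X_s\sma A)$ in case (1), and to $\pi_{*+m}(X_s\sma A)$ in
case (2). The space $A$ is cofibrant, so smashing with it preserves
$\pi_*$-isomorphisms. Thus $f_s$ induces an isomorphism on these groups, and
hence on their colimit over the remaining indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
In the diagram~\eqref{eq:main}, the map $q$ is an equivalence by
Corollary~\ref{cor:q}, and $\eta$ is one by Proposition~\ref{prop:geom}. The
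map $\theta$ is an equivalence by Corollary~\ref{cor:complete} and
Theorem~\ref{thm:comparison}. In cases (a) and (b), the last two results
apply to any flat family in place of $X^c$. Finally, if $f$ is a stable
equivalence of well-pointed families, then Proposition~\ref{prop:invariance}
applies to $\bP f^c$. So $N^Tf^c$ is an equivalence, and by naturality so is
$B_\C f$.
\end{proof}

\section{Multiplications and diagonals}\label{sec:mult}

From now on $G$ is finite.

\subsection{The Loday construction}
The categories $\I_G^T$ are not strictly functorial in $T$, so we replace
them. Let $\U$ be a countable $G$-set that contains infinitely many copies of
each orbit. Let $\I_\U(T)$ be the category whose objects are finite subsets
$M\subset\U$ equipped with a function $p\colon M\to T$, and whose morphisms
are the injections over $T$. The group $G$ acts through its actions on $\U$
and $T$. Setting $M_t=p^{-1}(t)$ makes $\I_\U(T)$ an indexing category.

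The fixed category $\I_\U(T)^K$ is equivalent to the category of finite
$K$-sets over $T$ and equivariant injections over $T$. That category is
equivalent to $\prod_{s\in T_0}\I_{K_s}^{K_s}$, compatibly with $M$. By
Corollary~\ref{cor:complete}, applied to the groups $K_s$, the category
$\I_\U(T)$ is complete.

A commutative ring $\D$-spectrum $A$ with $G$-action determines a constant
$T$-family. Put
\[
\Lambda_TA=B_{\I_\U(T)}A,\qquad R=R_{\I_\U(*)}.
\]
A $G$-map $f\colon T\to T'$ acts on the indexing categories by
$(M,p)\mapsto(M,fp)$, and on the diagrams by the multiplication and unit of
$A$. Since $A$ is commutative, this makes $\Lambda_TA$ strictly functorial in
$T$. For a degreewise finite simplicial $G$-set $Y$, define
\[
\Lambda_YA=|\Lambda_{Y_\bullet}A|,\qquad A\otimes Y=|N^{Y_\bullet}A|.
\]

Let $\tilde\cO(n)$ be the category whose objects are the injections
$\bn\times\U\to\U$, with exactly one morphism between any two objects. Let
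$G$ act by conjugation. Under composition of injections, the classifying
spaces $\cO(n)$ form a $G$-operad; compare~\cite{GM}. The group $\Sigma_n$
acts freely on $\cO(n)$. For every $K\subset G$ and every $K$-action on $\bn$,
there is a $K$-equivariant injection $\bn\times\U\to\U$. So the subgroups of
$G\times\Sigma_n$ that meet $\Sigma_n$ trivially have contractible fixed
points on $\cO(n)$. Thus $\cO$ is a genuine $E_\infty$ $G$-operad.

\begin{proposition}\label{prop:operad}
The spectra $\Lambda_TA$ are $\cO$-algebras, as is $RZ$ for every commutative
orthogonal $G$-ring spectrum $Z$. The maps $\theta$ and $\eta$ induce maps of
$\cO$-algebras
\[
\Lambda_TA\longrightarrow R(N^TA)\longleftarrow N^TA,
\]
natural in $A$ and $T$. They are equivalences if $A$ is flat.
\end{proposition}

\begin{proof}
We adapt the construction of~\cite[\S2]{Schl}. An injection
$\varphi\in\tilde\cO(n)$ sends objects $(M_i,p_i)$ of $\I_\U(T)$ to the set
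$\varphi(\coprod_iM_i)$, labelled by the $p_i$. The morphism
$\varphi\to\psi$ acts by the bijection $\psi\varphi^{-1}$. This is a strict
equivariant action of $\tilde\cO$ on $\I_\U(T)$, and it commutes with maps of
$T$.

The diagram $F(M,p)=\Omega^M\Sigma^\infty\bigwedge_tA(M_t)$ is defined on all
finite sets over $T$. It is lax symmetric monoidal for the disjoint union:
one smashes loops together and multiplies in $A$ separately for each $t$. We
thus have maps
\[
F(M_1)\sma\dots\sma F(M_n)\to F\big(\textstyle\coprod_iM_i\big)\cong
F\big(\varphi(\textstyle\coprod_iM_i)\big),
\]
which are natural on $\tilde\cO(n)\times\I_\U(T)^n$, associative, unital, and
equivariant. Based bar constructions commute with smash products, so these
maps induce the required action
\[
\cO(n)_+\sma(\Lambda_TA)^{\sma n}\cong
\hocolim_{\tilde\cO(n)\times\I_\U(T)^n}F(M_1)\sma\dots\sma F(M_n)\to\Lambda_TA.
\]
The same applies to the lax symmetric monoidal diagram $\Omega^M\sh^MZ$.

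The first map of the proposition is $\theta$, followed by the map that
forgets labels. It comes from a monoidal transformation of diagrams that is
natural in $T$, and so it is a natural map of $\cO$-algebras. The operad
preserves the subcategory consisting of the empty set, and on the term at
that object it acts by the multiplication of $Z$. So $\eta$ is a map of
$\cO$-algebras.

Forgetting labels gives a map $R_{\I_\U(T)}Z\to RZ$ under $Z$, which is an
equivalence by Proposition~\ref{prop:geom}. The last claim now follows from
Theorem~\ref{thm:comparison}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Mult}]
Write $Z_\bullet=N^{Y_\bullet}A$ and $\Lambda_\bullet=\Lambda_{Y_\bullet}A$.
Each point of $\Delta^n$ gives a ring map $Z_n\to|Z_\bullet|$, and the induced
maps assemble to a map of $\cO$-algebras $|RZ_\bullet|\to R|Z_\bullet|$. Let
$\|{-}\|$ denote the based realization that ignores degeneracies. We obtain a
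commutative diagram
\[
\xymatrix{
\|\Lambda_\bullet\|\ar[r]\ar[d]&\|RZ_\bullet\|\ar[d]&\|Z_\bullet\|\ar[l]\ar[d]\\
|\Lambda_\bullet|\ar[r]&R|Z_\bullet|&|Z_\bullet|\ar[l]_-{\eta}
}
\]
whose bottom row consists of maps of $\cO$-algebras and is the asserted
zig-zag. The top maps are equivalences, by Proposition~\ref{prop:operad} and
the skeletal filtration. The map $\eta$ is also an equivalence. It therefore
suffices to show that the two outer vertical maps are equivalences.

By~\cite[Proposition A.1]{Seg}, it is enough to check, for all $K$ and $V$,
that the simplicial spaces $Z_\bullet(V)^K$ and $\Lambda_\bullet(V)^K$ consist
of nondegenerately based spaces and have Hurewicz cofibrations as
degeneracies. A degeneracy of $Y$ is an inclusion $T\subset T'$ of $G$-sets.
On $Z_\bullet$ it induces $N^{T'}$ of the map of flat families that is the
identity over $T$ and the unit $\bS\to A$ over $T'-T$. Lemma~\ref{lem:linear}
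gives both conditions in this case.

For $\Lambda_\bullet$, note that $\I_\U(T)^K$ is a full subcategory of
$\I_\U(T')^K$. At one of its objects, the map of diagrams is obtained by
applying $\Map(S^M,-)^K$ to
\[
Q=\bigwedge_{t\in T}A(M_t)\sma S^V\longrightarrow Q'=Q\sma\bigwedge_{T'-T}A(0).
\]
Both $*\to Q$ and $Q\to Q'$ are cofibrations of $K$-spaces. Indeed, they are
indexed smash products of cofibrations between cofibrant spaces, and products
of discs with a permutation action can be triangulated equivariantly.

The functor $\Map(S^M,-)^K$ takes $K$-equivariant NDR pairs to NDR pairs. If
$(u,h)$ represents the former, then $\omega\mapsto\max(u\circ\omega)$ and
composition with $h$ represent the latter. So the diagrams consist of
nondegenerately based spaces, and the map between them is an objectwise
cofibration. The relative latching maps of the bar constructions are wedges
of these cofibrations and of basepoint inclusions. Both conditions therefore
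hold for the homotopy colimits.
\end{proof}

\subsection{Restriction maps}
Let $H$ be a normal subgroup of $G$ that acts freely on $T$, and put
$\bar T=T/H$. A $T$-family $X$ descends to a $G/H$-equivariant $\bar T$-family
$\bar X$. Similarly, $\C^H$ is an indexing category over $\bar T$, with
$\bar M=M/H$.

We use the point-set geometric fixed points
\[
\Phi^HZ=\int^V\cL_S(V^H,-)\sma Z(V)^H,
\]
where the coend is over $H$-representations, with morphism spaces
$\cL_S(V,V')^H$; compare~\cite[\S V.4]{MM}. We divide the inner product on
$V^H$ by $|H|$, so that the diagonal $\bar M\to M^H$ is an isometry. A map
$\Phi^HZ\to Z'$ is a natural collection of maps $Z(V)^H\to Z'(V^H)$. Let
$\iota\colon Z(V)^H\to(\Phi^HZ)(V^H)$ be the universal collection.

Restricting loops to $H$-fixed points, and in the second case applying
$\iota$, gives maps
\[
r\colon\Phi^HB_\C X\to B_{\C^H}\bar X,\qquad
r\colon\Phi^HR_\C Z\to R_{\C^H}\Phi^HZ.
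\]
The first is the restriction map from which cyclotomic structures are built.
The Hill--Hopkins--Ravenel diagonal
$\Delta\colon N^{\bar T}\bar X\to\Phi^HN^TX$ is the map determined by the
composites
\[
\bigwedge_{\bar T}\bar X_{\bar t}(\bar M_{\bar t})\cong
\Big(\bigwedge_TX_t(M_t)\Big)^H\to(N^TX)(M)^H\xrightarrow{\ \iota\ }(\Phi^HN^TX)(\bar M).
\]
The following compatibility is the analogue for arbitrary finite groups of
the one established for cyclic groups in~\cite{DMPSW}.

\begin{proposition}\label{prop:diagonal}
The following diagram of orthogonal $G/H$-spectra commutes:
\[
\xymatrix@C=4em{
\Phi^HB_\C X\ar[r]^-{\Phi^H\theta}\ar[d]_r&\Phi^HR_\C N^TX\ar[d]^r&
\Phi^HN^TX\ar[l]_-{\Phi^H\eta}\ar@{=}[d]\\
B_{\C^H}\bar X\ar[r]^-{R_{\C^H}(\Delta)\circ\theta}&R_{\C^H}\Phi^HN^TX&
\Phi^HN^TX.\ar[l]_-{\eta}
}
\]
\end{proposition}

\begin{proof}
The right square only involves the object $0$, at which $r$ is $\iota$. For
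the left square, put $Q=\bigwedge_tX_t(M_t)$ and $Z=N^TX$, and take an
$H$-equivariant loop $S^M\to Q\sma S^V$. Both composites restrict it to
$S^{\bar M}$ and map it to $Z(M)^H\sma S^{V^H}$. They then apply $\iota$ and
the structure map, in one order or the other, to land in
$(\Phi^HZ)(\bar M\oplus V^H)$. The results agree because $\iota$ is natural.
\end{proof}

\appendix
\section{On degenerate basepoints}\label{sec:basepoints}

We show that well-pointedness cannot be omitted from Theorem~\ref{Main}, even
when the group is trivial and the input is an orthogonal spectrum.

\begin{proposition}
Let $C=\bN\cup\{\infty\}$ be the one-point compactification of $\bN$, based at
$\infty$, and let $X=\Sigma^\infty C$. Then the map
\[
X^c\bsma X^c\to X\bsma X
\]
is not surjective on $\pi_0$. In particular, the B\"okstedt smash product does
not preserve all stable equivalences, and it is not naturally equivalent to
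the derived smash product on all orthogonal spectra.
\end{proposition}

\begin{proof}
Let $p_i\colon X\to\bS$ be induced by the characteristic function $C\to S^0$
of the point $i$. A class $z\in\pi_0(X\bsma X)$ determines a matrix of
integers
\[
a_{ij}(z)=(p_i\bsma p_j)_*z\in\pi_0(\bS\bsma\bS)=\bZ.
\]

Suppose that $z$ lifts to $\pi_0(X^c\bsma X^c)$, which is naturally isomorphic
to $\pi_0(X^c\sma X^c)$. By the K\"unneth theorem, the image of the lift in
rational homology is a finite sum $\sum_kx_k\otimes y_k$. Then
$a_{ij}(z)=\sum_kp_i(x_k)\,p_j(y_k)$, so the matrix has finite rank.

On the other hand, $C\sma C\sma S^1$ is the one-point compactification of
$\bN\times\bN\times\bR$. Choose disjoint open intervals $J_i\subset\bR$ for
$i\in\bN$. Collapse their complement, and map each $J_i$ by an increasing
homeomorphism onto $\{(i,i)\}\times\bR$. This defines a continuous map
$S^1\to C\sma C\sma S^1$. Including the term at the initial object of $\I^2$,
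we obtain a class $z\in\pi_0(X\bsma X)$ with $a_{ij}(z)=\delta_{ij}$. This
matrix has infinite rank, so $z$ does not lift.
\end{proof}

\end{document}
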